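\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On the continuum limit of heavy-tailed lattice Anderson Hamiltonians in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convergence to the Anderson Hamiltonian with white noise potential is established for the lattice operators $-\Delta+\beta N^{d/2}\eta+c_N$ on a torus of mesh $1/N$. Here the $\eta_x$ are i.i.d.\ with mean zero and variance one, and the $c_N$ are constants. The only other assumption is that $P(|\eta_0|>t)$ is $o(t^{-2}\log^{-2}t)$ when $d=2$, and $o(t^{-6})$ when $d=3$. The heat semigroups converge in law for the operator norm, which covers the eigenvalues and the parabolic Anderson model. If the negative tail violates the bound, then no choice of constants gives convergence, so the condition is necessary and sufficient for symmetric laws. The proof rests on an estimate in which the long range of the Green function and the heavy tails of the potential appear in separate terms.
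\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
\noindent
Transport through impure crystals and the growth of populations in irregular habitats are both modeled by a lattice Laplacian plus a random potential (see \cite{Anderson,Konig}). When the potential is weak and the sample is large, the law of the individual impurities should be forgotten. A single continuum operator, with white noise as its potential, should then describe the bottom of the spectrum. Rare but strong impurities can spoil this picture, because one of them may trap the ground state. We determine how rare they must be in dimensions two and three.

In these dimensions the continuum operator exists only after a divergent constant has been added to it. Building on regularity structures \cite{Hairer} and paracontrolled calculus \cite{GIP}, Allez and Chouk \cite{AC} constructed it for $d=2$. Labb\'e \cite{Labbe} and Gubinelli, Ugurcan and Zachhuber \cite{GUZ} treated $d=3$, and Matsuda and van Zuijlen \cite{MvZ} allowed more general singular potentials.

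The amount of heavy tails (HT) that a universal limit tolerates is known for some related models. Lee and Yin \cite{LY} showed that the largest eigenvalue of a Wigner matrix has the Tracy--Widom limit exactly when the entries have tails $o(t^{-4})$. Dey and Zygouras \cite{DZ} settled the six-moment conjecture of Alberts, Khanin and Quastel \cite{AKQ} for directed polymers. Gomez \cite{Gomez} studied polynomial chaos with HT disorder. For the Anderson Hamiltonian, Biskup, Fukushima and K\"onig \cite{BFK} obtained Gaussian eigenvalue fluctuations for unbounded potentials under a weaker scaling, in which the limiting operator is deterministic.

Much less is known about HT under the white noise scaling. The closest result is that of Chouk, Gairing and Perkowski \cite{CGP}, who proved the invariance principle for $d=2$ assuming a moment of order greater than six. Martin and Perkowski \cite{MP} treated unbounded planar lattices, again under high moments. For $d=3$ there are general tools for non-Gaussian noises with all moments \cite{CH} and for discretizations \cite{EH}, but we know of no result for HT lattice potentials. Our goal is to find the sharp tail condition in both dimensions. For $d=2$ it asks only for a logarithmic improvement on finite variance.

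Our starting point is the work of Kouritzin and Paul \cite{KP}, which extends Kouritzin and Sadeghi \cite{KS}, on products of linear processes with both HT and long-range dependence (LRD). They sort the terms of a product by which innovations coincide. The memory is then controlled through second moments, and the tails through truncation of a single high power, so that the two effects never compound. The perturbation series of the Anderson Hamiltonian is built from products of this kind, as Section \ref{motiv} explains. Lemma \ref{decouple} is our version of their decoupling.

We also borrow several other ideas. Exponential transforms were used for this model in \cite{HL,GUZ,MvZ}, and the discounted equation (\ref{hjb}) is a device from homogenization \cite{LPV}. Estimating a random field through its sensitivity to the noise follows \cite{GO,LOTT,HS}, and comparing two approximations in that way is close in spirit to \cite{Tempelmayr}. Our kernel bounds use the perturbation argument of Meyers \cite{Meyers} with the weights of Combes and Thomas \cite{CT}. The vector-valued inequality of Ivanisvili, van Handel and Volberg \cite{IHV} lets us apply all this to the full nonlinear problem, without expanding it.

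\subsection{Notation and Definitions}\label{list}
\noindent
We fix $d\in\{2,3\}$ and $\beta>0$, and use the following notation.\\
$\bullet$\ \ $\T=\R^d/\Z^d$, with distance $|x-y|$, and $\Lambda=(N^{-1}\Z/\Z)^d$ for $N\ge3$. We write $x\sim y$ for nearest neighbors in $\Lambda$.\\
$\bullet$\ \ For functions on $\Lambda$, $\langle f,g\rangle$ and $\|f\|_q$ refer to the uniform probability measure. Also $\bar f=\langle f,1\rangle$ and $\tau_yf=f(\cdot+y)$.\\
$\bullet$\ \ $\osc f=\max f-\min f$ and $\osc_\delta f=\max_{|x-y|\le\delta}|f(x)-f(y)|$.\\
$\bullet$\ \ $\nabla_if=N(\tau_{e_i/N}f-f)$, and $\Delta=-\nabla^*\nabla$ is the lattice Laplacian.\\
$\bullet$\ \ The kernel of an operator $P$ on $\R^\Lambda$ is $P(x,z)=N^d(P\one_z)(x)$.\\
$\bullet$\ \ $\iota:L^2(\Lambda)\to L^2(\T)$ is the isometry that extends a function as a constant on each lattice cell. $\cK$ is the space of compact operators on $L^2(\T)$, with the operator norm.\\
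$\bullet$\ \ $\lambda_1(B)\le\lambda_2(B)\le\dots$ are the eigenvalues of $B$.\\
$\bullet$\ \ $G_N=\log N$ if $d=2$, and $G_N=N$ if $d=3$. We put $L_N=N^{d/2}/G_N$.\\
$\bullet$\ \ $a\ll b$ means $a\le Cb$, where $C$ depends only on $d$, $\beta$ and the law of the potential. Any further dependence is shown by a subscript.

\begin{definition}[Lattice Anderson Hamiltonian]
Let $\{\eta_x\}_{x\in\Lambda}$ be i.i.d., with a law that does not depend on $N$. Put
$$V=\beta N^{d/2}\eta,\qquad H_N=-\Delta+V,\qquad S_N(c)=\iota\,e^{-(H_N+c)}\iota^*\in\cK\quad(c\in\R).$$
We write $V_N$ for the signed measure on $\T$ with mass $N^{-d}V(x)$ at each $x\in\Lambda$.
\end{definition}

\begin{definition}[Continuum Anderson Hamiltonian]\label{contdef}
Let $\xi$ be white noise on $\T$. Let $\varrho\ge0$ be smooth, even, of integral one and supported in the unit ball, and put $\varrho_\delta=\delta^{-d}\varrho(\cdot/\delta)$. With $\Delta_\T$ the Laplacian of $\T$, the operator $\cH$ is the limit as $\delta\to0$ of
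$$\cH_\delta=-\Delta_\T+\beta\,\varrho_\delta*\xi+C_\delta.$$
The constants $C_\delta$ and the mode of convergence are given in Theorem \ref{labbe} of Appendix \ref{appclassic}.
\end{definition}

\section{Motivation and Results}\label{motiv}
\noindent
We first explain where the tail condition comes from. The next two paragraphs are motivation only, and the proofs do not use them.

\noindent{\bf Products of linear fields}:
To first order in $V$, the logarithm of the ground state behaves like $X=-(1-\Delta)^{-1}V$. Its gradient is a two-sided linear field, $\nabla X(x)=\sum_zg(x-z)\eta_z$. The coefficients decay like the power $1-d$ of the lattice distance, so this field has LRD. The next order is driven by
$$|\nabla X(x)|^2-E|\nabla X(x)|^2=\sum_{z\ne z'}g(x-z)\cdot g(x-z')\,\eta_z\eta_{z'}+\sum_z|g(x-z)|^2(\eta_z^2-1).$$
As in \cite{KP}, the first sum needs only a finite variance and carries the memory. The second sum carries the tails.

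\noindent{\bf One large value}:
The Green function is of order $G_N$ on the diagonal. Hence $\eta_z$ contributes about $\eta_z/L_N$ to $X(z)$. If memory and tails decouple, then it should be enough that $\max_z|\eta_z|=o(L_N)$ in probability. This suggests the following conditions.
\begin{itemize}
\item[(Reg)] $E[\eta_0]=0$ and $E[\eta_0^2]=1$.
\item[(Tail)] $\lim_{t\to\infty}T(t)\,P(|\eta_0|>t)=0$, where $T(t)=\begin{cases}t^2\log^2t,&d=2,\\ t^6,&d=3.\end{cases}$
\end{itemize}
Note that $T(L_N)\sim N^d$. Our results are easiest to state in the symmetric case.

\begin{proposition}\label{symm}
Assume (Reg), and let $\eta_0$ be symmetric. There are constants $c_N$ such that $S_N(c_N)\to e^{-\cH}$ in law in $\cK$ if and only if (Tail) holds. In that case, for all $k\ge1$, $t>0$ and $f\in L^2(\T)$,
$$\big(\lambda_j(H_N)+c_N\big)_{j\le k}\to\big(\lambda_j(\cH)\big)_{j\le k}\quad\text{and}\quad \iota\,e^{-t(H_N+c_N)}\iota^*f\to e^{-t\cH}f$$
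in law, in $\R^k$ and $L^2(\T)$ respectively.
\end{proposition}
\begin{proof}
The equivalence follows from Theorems \ref{main} and \ref{converse} below. On non-negative compact operators, the $j$th largest eigenvalue and the map $S\mapsto S^t$ are norm continuous. This gives the other claims.
\end{proof}

\subsection{Main Results}
\noindent
Symmetry is not needed for convergence.

\begin{theorem}\label{main}
Assume Conditions (Reg) and (Tail). Then there are deterministic constants $c_N$ such that
$$\big(V_N,\ S_N(c_N)\big)\ \longrightarrow\ \big(\beta\xi,\ e^{-\cH}\big)\qquad\text{in law in }H^{-2}(\T)\times\cK.$$
In particular, the two limits displayed in Proposition \ref{symm} hold.
\end{theorem}

\begin{remark}
(Tail) holds if $E[\eta_0^2\log^2(2+|\eta_0|)]<\infty$ for $d=2$, and if $E[\eta_0^6]<\infty$ for $d=3$. The coupling $\beta$ is arbitrary. By scaling, so is the side length of the torus.
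\end{remark}

Our second result shows that the condition cannot be weakened on the attractive side. Let $\phi_N$ be the positive ground state of $H_N$, with $\|\phi_N\|_2=1$.

\begin{theorem}\label{converse}
Assume (Reg) and $\limsup_{t\to\infty}T(t)P(\eta_0<-t)>0$. Then
\begin{equation}\label{localized}
\limsup_{N\to\infty}P\big(\|\phi_N\|_1\le2\beta N^{-1/4}\big)>0.
\end{equation}
Moreover, there is no sequence $c_N$ for which $S_N(c_N)$ converges in law in $\cK$ to an almost surely non-zero limit.
\end{theorem}

\noindent{\bf Note on optimality of (Tail)}:
The two theorems give a necessary and sufficient condition whenever $P(\eta_0>t)=O(P(\eta_0<-t))$. They also show that finite variance is not enough for $d=2$, since tails of exact order $t^{-2}\log^{-2}t$ have finite variance. We do not decide the case in which only the positive tail violates (Tail).

\begin{remark}
Our proof does not give $c_N$ in closed form. The eigenfunctions and the gaps between eigenvalues do not depend on it. Under their moment assumption, the authors of \cite{CGP} have an explicit constant for $d=2$, and they also allow martingale differences and more general random walks. We do not pursue these extensions.
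\end{remark}

\section{Proof of Theorem \ref{main}}
\noindent
We show that smoothing the potential at a small macroscopic scale $\delta$ changes $H_N$ by little more than a constant, uniformly in $N$. The central limit theorem then applies to the smoothed potential. Throughout this section, $\mu\ge1$ is a parameter and $p=32$.

\subsection{Conversion to a Nonlinear Equation}
\noindent
For $W\in\R^\Lambda$, put $\omega_i^W=\exp(W+\tau_{e_i/N}W)$ and
$$\cL_Wu(x)=N^2\sum_{y\sim x}e^{W(y)-W(x)}\big(u(y)-u(x)\big).$$
Then $-\cL_W=e^{-2W}\nabla^*\omega^W\nabla$. This operator is self-adjoint and non-negative for the weight $e^{2W}$. It does not change when a constant is added to $W$.

\begin{lemma}\label{transform}
For each $v\in\R^\Lambda$, the equation
\begin{equation}\label{hjb}
\mu W(x)-N^2\sum_{y\sim x}\big(e^{W(y)-W(x)}-1\big)+v(x)=0,\qquad x\in\Lambda,
\end{equation}
has a unique solution $W=W[v]$. The map $v\mapsto W[v]$ is smooth and commutes with translations. Its derivative is $-(\mu-\cL_W)^{-1}$. For all $u\in\R^\Lambda$,
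\begin{equation}\label{form}
\langle e^Wu,(-\Delta+v)e^Wu\rangle=\langle\nabla u,\omega^W\nabla u\rangle-\mu\langle We^{2W},u^2\rangle.
\end{equation}
\end{lemma}
\begin{proof}
Write (\ref{hjb}) as $\Psi(W)=-v$. At a maximum point of $W-W'$ we have $\Psi(W)-\Psi(W')\ge\mu(W-W')$. Hence $\|\Psi(W)-\Psi(W')\|_\infty\ge\mu\|W-W'\|_\infty$, so $\Psi$ is injective with closed range. Its derivative $\mu-\cL_W$ is invertible, so its range is also open. Thus $\Psi$ is a diffeomorphism of $\R^\Lambda$, and it commutes with translations.

With $\varphi=e^W$, equation (\ref{hjb}) reads $(-\Delta+v)\varphi=-\mu W\varphi$. Formula (\ref{form}) follows by summing over edges the identity
\begin{equation*}
(\varphi_xu_x-\varphi_yu_y)^2=\varphi_x\varphi_y(u_x-u_y)^2+(\varphi_x-\varphi_y)(\varphi_xu_x^2-\varphi_yu_y^2).\qedhere
\end{equation*}
\end{proof}

We split the derivative into scales. For $m\ge1$, define
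$$r=r(m)=m^{-1/2}\vee N^{-1},\qquad P_m^W=\big(m(m-\cL_W)^{-1}\big)^4,$$
and let $d\pi(m)=3(1-\mu/m)^2m^{-2}\one_{\{m>\mu\}}\,dm$. Since $3\int_0^\infty s^2(\lambda+s)^{-4}ds=1/\lambda$, the spectral theorem gives
\begin{equation}\label{scales}
(\mu-\cL_W)^{-1}=\int P_m^W\,d\pi(m).
\end{equation}
Direct integration gives, for $s\geq 0$,
\begin{equation}\label{piint}
\int r^{-s}d\pi\ \ll_s\ \begin{cases}\mu^{s/2-1},&s<2,\\ \log N,&s=2,\\ N^{s-2},&s>2.\end{cases}
\end{equation}
Let $\kappa$ and $c_0$ be the constants of Lemma \ref{kernel} in Appendix \ref{apptech}. Put
$$E_r(x)=r^{-d}e^{-c_0|x|/r},\qquad\Gamma=\int E_r\,d\pi.$$
Then $\Gamma\ll G_N$ by (\ref{piint}). Since $r\ge1/N$, we also have $\|E_r\|_q^q\ll_qr^{d-dq}$.

\begin{definition}\label{locdef}
A function $k$ on $\Lambda$ is \emph{$(A,r)$-localized at $z$} if, whenever $|x-x'|\le r$,
$$|k(x)|\le A\,E_r(x-z),\qquad|k(x)-k(x')|\le A\Big(\frac{|x-x'|}r\Big)^{1/4}E_r(x-z).$$
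\end{definition}
Suppose $\osc W,\osc W'\le5\kappa$. Lemma \ref{kernel} states that $P_m^W(\cdot,z)$ is localized at $z$ with $A\ll1$, and that $(P_m^W-P_m^{W'})(\cdot,z)$ is localized at $z$ with $A\ll\osc(W-W')$.

\subsection{Heavy-Tailed Estimates}
\subsubsection{Truncation of the potential}
\noindent
By (Tail), $N^dP(|\eta_0|>\epsilon L_N)\to0$ for each $\epsilon>0$. Hence this also holds for some sequence $1\ge\epsilon_N\to0$. Until the end of Subsection \ref{smallscales}, we replace $\eta_x$ by $\eta_x\one_{\{|\eta_x|\le\epsilon_NL_N\}}$. With probability tending to one, this changes no value. The new variables need not be centered, but only their differences will matter.

Let $\eta'$ be an independent copy of $\eta$. For a function $F$ of $\eta$, let $F^{(z)}$ be its value when $\eta_z$ is replaced by $\eta'_z$. Put
$$\zeta_z=\beta N^{-d/2}(\eta'_z-\eta_z),\qquad\sigma_q=\big(N^dE|\zeta_0|^q\big)^{1/q},$$
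so that $V^{(z)}-V=\zeta_zN^d\one_z$. We have
\begin{equation}\label{zeta}
G_N|\zeta_z|\ll\epsilon_N,\qquad\sigma_2\ll1,\qquad G_N\sigma_p\to0,\qquad\sigma_4\ll\begin{cases}\epsilon_N^{1/2},&d=2,\\N^{-3/4},&d=3.\end{cases}
\end{equation}
The first two bounds are immediate. For the third, (Tail) gives
$$(G_N\sigma_p)^p\ll N^dL_N^{-p}\int_0^{L_N}t^{p-1}P(|\eta_0|>t)\,dt=o\big(N^d/T(L_N)\big)=o(1).$$
The last bound follows from the first two when $d=2$, and from the finite fourth moment when $d=3$.

\subsubsection{Bounding the diagonal sums}
\noindent
All later estimates are expressed through the random variables
$$Y_r=r^{-d/p}\Big\|\Big(\sum_z\zeta_z^2E_r(\cdot-z)^2\Big)^{1/2}\Big\|_p,$$
$$Y=\int Y_r\,d\pi,\qquad R_\delta=\int\big(1\wedge(\delta/r)^{1/8}\big)Y_r\,d\pi.$$

\begin{lemma}[Decoupling]\label{decouple}
There are random variables $Y'\ge0$, not depending on $\mu$, such that
\begin{equation}\label{Ybound}
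Y\ll\mu^{-1/5}+Y',\qquad\lim_{N\to\infty}E[(Y')^2]=0.
\end{equation}
Furthermore, $\lim_{\delta\to0}\limsup_{N\to\infty}E[R_\delta]=0$, and
\begin{equation}\label{Ysup}
\max_x\sum_z\zeta_z^2\,\Gamma(x-z)^2\ll Y^2.
\end{equation}
\end{lemma}
\begin{proof}
Split $\sum_z\zeta_z^2E_r(x-z)^2$ into its mean, which is $\ll r^{-d}$, and the centered sum
$$D_r(x)=\sum_z(\zeta_z^2-E\zeta_z^2)\,E_r(x-z)^2.$$
With $Y'_r=r^{-d/p}\|D_r\|_{p/2}^{1/2}$, we obtain
\begin{equation}\label{split}
Y_r\ll r^{-d/2-d/p}+Y'_r.
\end{equation}
Rosenthal's inequality gives $E|D_r(x)|^{p/2}\ll(\sigma_4^4r^{-3d})^{p/4}+\sigma_p^pr^{d-dp}$. Therefore
$$E^{1/p}[(Y'_r)^p]\ll\sigma_4\,r^{-3d/4-d/p}+\sigma_p\,r^{-d}.$$
Let $Y'=\int_1^\infty Y'_{r(m)}m^{-2}dm$. By Minkowski's inequality and the computation in (\ref{piint}),
$$E^{1/p}[(Y')^p]\ll\sigma_pG_N+\sigma_4\cdot\begin{cases}1,&d=2,\\N^{11/32},&d=3.\end{cases}$$
This tends to zero by (\ref{zeta}). Since $d/2+d/p\le51/32$, the first term of (\ref{split}) has $\pi$-integral $\ll\mu^{-13/64}\le\mu^{-1/5}$. This proves (\ref{Ybound}).

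In the same way,
$$E[R_\delta]\ll\int_1^\infty\big(1\wedge(\delta\sqrt m)^{1/8}\big)m^{51/64-2}\,dm+E[Y'],$$
and the integral vanishes as $\delta\to0$ by dominated convergence.

Finally, the function $(\sum_z\zeta_z^2E_r(\cdot-z)^2)^{1/2}$ changes by at most a factor $e^{c_0}$ over a distance $r$. Its maximum is therefore $\ll Y_r$. Minkowski's inequality gives (\ref{Ysup}).
\end{proof}

In (\ref{Ybound}), the first term comes from the range of the Green function and involves only the variance. The second term contains the whole effect of the tails. It is the only place, apart from the truncation, where (Tail) is used.

\subsubsection{Bounding randomly signed sums}
\noindent
Let $\theta_z(t)$ and $\nu$ be the random variables and the probability measure of Theorem \ref{ihv} in Appendix \ref{appclassic}. For a family $g=(g_z)_{z\in\Lambda}$ of functions on $\Lambda$, define the seminorm
$$\cN(g)=\int E_\theta\Big\|\sum_z\theta_z(t)\,g_z\Big\|_\infty\,\nu(dt).$$
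Here $E_\theta$ averages over $\theta$ only. Translating every $g_z$ by the same vector leaves $\cN$ unchanged, and $\cN((\bar g_z)_z)\le\cN(g)$.

For bounded $\R^\Lambda$-valued functions $F$ of $\eta$, we claim that
\begin{equation}\label{poincare}
E\|F-EF\|_\infty\ll E\,\cN\big((F^{(z)}-F)_z\big).
\end{equation}
For uniform signs $\varepsilon\in\{-1,1\}^\Lambda$, let $\eta^\varepsilon_z$ equal $\eta_z$ if $\varepsilon_z=1$ and $\eta'_z$ otherwise. The pair $(\eta^\varepsilon,\eta^{-\varepsilon})$ has the law of $(\eta,\eta')$. Hence, with $f(\varepsilon)=F(\eta^\varepsilon)$,
$$E\|F-EF\|_\infty\le E\|f(\varepsilon)-f(-\varepsilon)\|_\infty\le2E\|f(\varepsilon)-E_\varepsilon f\|_\infty.$$
Applying Theorem \ref{ihv} conditionally on $(\eta,\eta')$ proves the claim.

\begin{lemma}\label{signed}
Let $y,w\in\Lambda$, and let $k_z$ be $(A,r)$-localized at $z+y$ for every $z$. The $k_z$ and $A$ may depend on $(\eta,\eta')$ in any way. Then
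$$\cN\big((\zeta_zk_z)_z\big)\ll A\,Y_r,\qquad\cN\big((\zeta_z(\tau_wk_z-k_z))_z\big)\ll A\big(1\wedge(|w|/r)^{1/8}\big)Y_r.$$
\end{lemma}
\begin{proof}
We prove the first bound using only the exponent $1/8$ in place of $1/4$ in Definition \ref{locdef}. Let $S=\sum_z\theta_z(t)\zeta_zk_z$ and $\Theta(t)=E^{1/p}|\theta_0(t)|^p$. Apply (\ref{mz}) at each point and average over $\Lambda$. For lattice vectors $|h|\le r$ this gives
$$E_\theta\|S\|_p\ll\Theta(t)Ar^{d/p}Y_r,\qquad E_\theta\|\tau_hS-S\|_p\ll\Theta(t)A(|h|/r)^{1/8}r^{d/p}Y_r.$$
Now use Lemma \ref{embed} with $q=p$, $q'=\infty$ and $r/2<\ell_J\le r$. Since $1/8>d/p$, we get $E_\theta\|S\|_\infty\ll\Theta(t)AY_r$. We have $\Theta(t)\ll1+t^{1/p-1/2}$, which is $\nu$-integrable. The first bound follows.

If $|w|>r$, the second bound follows from the first by the triangle inequality. If $|w|\le r$, then $\tau_wk_z-k_z$ is at most $A(|w|/r)^{1/4}E_r(\cdot-z-y)$ in size. Its increments are $\ll A(|x-x'|/r)^{1/4}E_r(x-z-y)$. Taking the geometric mean of the two resulting bounds on the increments, we see that the first argument applies with $A(|w|/r)^{1/8}$ in place of $A$.
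\end{proof}

\subsubsection{Bounding the effect of one site}
\noindent
Let $\rho\ge0$ be a function on $\Lambda$ with $\sum_y\rho(y)\le1$, and let $\rho*V=\sum_y\rho(y)\tau_{-y}V$. Put
$$W^\rho=W[\rho*V],\qquad Z^\rho=\osc W^\rho,\qquad W^\rho_{z,s}=W\big[\rho*((1-s)V+sV^{(z)})\big].$$
We omit the superscript when $\rho=\one_0$. From now on $N$ is large, and $o(1)$ denotes terms that vanish as $N\to\infty$, uniformly in $\rho$ and $\mu$.

By Lemma \ref{transform} and (\ref{scales}),
\begin{equation}\label{onesite}
\partial_sW^\rho_{z,s}=-\zeta_z\sum_y\rho(y)\int P_m^{W^\rho_{z,s}}(\cdot,z+y)\,d\pi(m).
\end{equation}
As long as $\osc W^\rho_{z,s}\le5\kappa$, the right side is $\ll|\zeta_z|G_N\ll\epsilon_N$. Starting from either end of the interval $0\le s\le1$, we conclude that
\begin{equation}\label{segment}
Z^\rho\wedge(Z^\rho)^{(z)}\le4\kappa\quad\Longrightarrow\quad\max_s\osc W^\rho_{z,s}\le5\kappa,\quad\max_s\|W^\rho_{z,s}-W^\rho\|_\infty\ll\epsilon_N.
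\end{equation}

For $\kappa\le a<a'\le4\kappa$, let $\chi_{a,a'}$ equal $1$ up to $a$, equal $0$ from $a'$ on, and be linear in between.

\begin{lemma}\label{cutoff}
If $\chi=\chi_{a,a'}(Z^\rho)$, then
$$\sum_zE(\chi^{(z)}-\chi)^2\ll(a'-a)^{-2}\big(\mu^{-2/5}P(Z^\rho>a)+o(1)\big).$$
\end{lemma}
\begin{proof}
Exchanging $\eta_z$ and $\eta'_z$ shows that the sum equals $2\sum_zE(\chi^{(z)}-\chi)_+^2$. If $\chi^{(z)}>\chi$, then $Z^\rho>a$ and $(Z^\rho)^{(z)}<4\kappa$, so (\ref{segment}) applies. Let $x_+$ and $x_-$ be points where $W^\rho$ is largest and smallest. By (\ref{onesite}),
$$0<Z^\rho-(Z^\rho)^{(z)}\le\sum_\pm\big|(W^\rho)^{(z)}(x_\pm)-W^\rho(x_\pm)\big|\ll|\zeta_z|\sum_\pm\sum_y\rho(y)\Gamma(x_\pm-z-y).$$
The points $x_\pm$ do not depend on $z$. Jensen's inequality and (\ref{Ysup}) therefore give
$$\sum_z(\chi^{(z)}-\chi)_+^2\ll(a'-a)^{-2}\,Y^2\,\one_{\{Z^\rho>a\}}.$$
Now apply (\ref{Ybound}).
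\end{proof}

We can now localize (\ref{poincare}). Let $\chi$ be a cutoff as in Lemma \ref{cutoff}, or a product of two of them. Let $\cG$ be the event that each oscillation on which $\chi$ depends is at most $5\kappa$. By (\ref{segment}), $\chi$ and all the $\chi^{(z)}$ vanish outside $\cG$. Let $f$ be an $\R^\Lambda$-valued function of $\eta$ with $\|f\|_\infty\ll1$ on $\cG$. We have
$$(\chi f)^{(z)}-\chi f=\chi^{(z)}(f^{(z)}-f)+(\chi^{(z)}-\chi)f.$$
The $\theta_z(t)$ are orthonormal, so (\ref{poincare}) yields
\begin{equation}\label{local}
E\|\chi f-E[\chi f]\|_\infty\ll E\,\cN\big((\chi^{(z)}(f^{(z)}-f))_z\big)+\Big(\sum_zE(\chi^{(z)}-\chi)^2\Big)^{1/2}.
\end{equation}
If $f$ commutes with translations of $\eta$, then $E[\chi f]$ is a constant function. If also $\bar f=0$, then $E[\chi f]=0$. This is why no renormalization constant has to be computed.

\subsection{Removal of the Small Scales}\label{smallscales}
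\subsubsection{Bounding the oscillation}
\begin{lemma}\label{apriori}
There is $\mu_0$ such that, for all $\mu\ge\mu_0$ and $K\ge1$,
$$\limsup_{N\to\infty}\ \sup_\rho P(Z^\rho>3\kappa)\ll_K\mu^{-K}.$$
\end{lemma}
\begin{proof}
Apply (\ref{local}) with $\chi=\chi_{2\kappa,3\kappa}(Z^\rho)$ and $f=W^\rho-\overline{W^\rho}$. By (\ref{segment}) and Lemma \ref{kernel}, the function $\chi^{(z)}P_m^{W^\rho_{z,s}}(\cdot,z+y)$ is localized at $z+y$ with $A\ll1$. So (\ref{onesite}) and Lemma \ref{signed} bound the seminorm in (\ref{local}) by a constant times $Y$. Since $Z^\rho\le2\|f\|_\infty$, Lemmas \ref{decouple} and \ref{cutoff} give
\begin{equation}\label{gap}
P(\kappa\le Z^\rho\le2\kappa)\ll E\|\chi f\|_\infty\ll\mu^{-1/5}+o(1).
\end{equation}

For $0\le t\le1$, let $\chi_t=\chi_{\kappa,2\kappa}(Z^{t\rho})$ and $q(t)=E\chi_t$. The Efron--Stein inequality, Lemma \ref{cutoff} and (\ref{gap}) for $t\rho$ give
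$$q(t)(1-q(t))=\Var\chi_t+E[\chi_t(1-\chi_t)]\ll\mu^{-1/5}+o(1),$$
uniformly in $t$. For large $\mu$ and $N$ the left side is thus below $1/4$, and $q$ never equals $1/2$. But $q$ is continuous and $q(0)=1$. Hence $P(Z^\rho<2\kappa)\ge q(1)>1/2$.

We improve this by iterating over levels, as in Gromov and Milman \cite{GM}. Fix $n$, and put $a_j=(2+j/n)\kappa$ for $0\le j\le n$. The variable $g=1-\chi_{a_j,a_{j+1}}(Z^\rho)$ vanishes with probability at least $1/2$, so $Eg^2\le2\Var g$. By the Efron--Stein inequality and Lemma \ref{cutoff},
$$P(Z^\rho>a_{j+1})\le Eg^2\ll_n\mu^{-2/5}P(Z^\rho>a_j)+o(1).$$
Therefore $P(Z^\rho>3\kappa)\ll_n\mu^{-2n/5}+o(1)$, and $n$ is arbitrary.
\end{proof}

Call a non-negative quantity depending on $(\mu,\delta,N)$ \emph{negligible} if, for every $K$ and all $\mu\ge\mu_0$, its $\limsup_{\delta\to0}\limsup_{N\to\infty}$ is $\ll_K\mu^{-K}$. By Lemmas \ref{cutoff} and \ref{apriori}, if $\chi$ is built from $\chi_{3\kappa,4\kappa}$, then both $P(\chi<1)$ and the last term of (\ref{local}) are negligible.

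\subsubsection{Bounding the modulus of continuity}
\begin{lemma}\label{modulus}
$E[\one_{\{Z\le5\kappa\}}\osc_\delta W]$ is negligible.
\end{lemma}
\begin{proof}
Let $M_J$ be the cube average of Lemma \ref{embed}, with $\sqrt\delta/2<\ell_J\le\sqrt\delta$. Apply (\ref{local}) with $\chi=\chi_{3\kappa,4\kappa}(Z)$ and $f=W-M_JW$. The operator $I-M_J$ is an average of operators $I-\tau_w$ with $|w|\le2\sqrt\delta$. By (\ref{onesite}) and the second bound of Lemma \ref{signed}, the seminorm in (\ref{local}) is $\ll R_{2\sqrt\delta}$. Hence $E\|\chi f\|_\infty$ is negligible, by Lemma \ref{decouple}. It remains to note that
\begin{equation*}
\osc_\delta W\le2\|f\|_\infty+\osc_\delta M_JW\ll\|f\|_\infty+\sqrt\delta\,Z.\qedhere
\end{equation*}
\end{proof}

\subsubsection{Bounding the error of smoothing}
\noindent
From now on, $\rho$ is the restriction of $\varrho_\delta$ to $\Lambda$, normalized to have sum one. It is supported in $\{|y|\le\delta\}$. Put $D=W-W^\rho$, and let $b=b(\mu,\delta,N)$ be a median of $\bar D$.

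\begin{lemma}\label{stability}
After increasing $\mu_0$ if necessary, $E[1\wedge\|D-b\|_\infty]$ is negligible.
\end{lemma}
\begin{proof}
Take $\chi=\chi_{3\kappa,4\kappa}(Z)\,\chi_{3\kappa,4\kappa}(Z^\rho)$ and $I=E[\chi\osc D]$. By (\ref{onesite}),
$$D^{(z)}-D=\zeta_z\int_0^1\sum_y\rho(y)\int\Big[P_m^{W^\rho_{z,s}}(\cdot,z+y)-P_m^{W_{z,s}}(\cdot,z)\Big]d\pi(m)\,ds.$$
For any $U\in\R^\Lambda$ we have $P_m^{\tau_{-y}U}(x,z+y)=P_m^U(x-y,z)$. So the bracket, evaluated at $x$, equals
\begin{equation}\label{bracket}
\Big(P_m^{W^\rho_{z,s}}-P_m^{\tau_{-y}W_{z,s}}\Big)(x,z+y)+\Big(P_m^{W_{z,s}}(x-y,z)-P_m^{W_{z,s}}(x,z)\Big).
\end{equation}
If $\chi^{(z)}>0$, then (\ref{segment}) applies to both $W$ and $W^\rho$. By Lemma \ref{kernel}, the first term of (\ref{bracket}) is then localized at $z+y$, with
$$A\ll\osc\big(W^\rho_{z,s}-\tau_{-y}W_{z,s}\big)\ll\osc D+\osc_\delta W+\epsilon_N.$$
The second term is of the kind treated by the second bound of Lemma \ref{signed}. Hence, for any numbers $u_z\in[-1,1]$, which may depend on $(\eta,\eta')$,
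$$\cN\big((u_z\chi^{(z)}(D^{(z)}-D))_z\big)\ll\one_\cG\big(\osc D+\osc_\delta W+\epsilon_N\big)Y+R_\delta.$$
On $\cG$ the factor in front of $Y$ is bounded. Moreover, $E[\one_\cG\osc D]\le I+10\kappa P(\chi<1)$. Taking expectations and using Lemmas \ref{decouple} and \ref{modulus}, we find
\begin{equation}\label{contract}
E\,\cN\big((u_z\chi^{(z)}(D^{(z)}-D))_z\big)\ll\mu^{-1/5}I+\text{negligible}.
\end{equation}

Now apply (\ref{local}) with $f=D-\bar D$. Since $E[\chi f]=0$, we obtain from (\ref{contract}) that $I\ll\mu^{-1/5}I+\text{negligible}$. For large $\mu$ the first term can be absorbed on the left, so $I$ is negligible.

Next apply (\ref{local}) to the constant functions $f_\pm=1\wedge(\pm(\bar D-b))_+$. Here $f_\pm^{(z)}-f_\pm=u_z(\bar D^{(z)}-\bar D)$ with $|u_z|\le1$. By (\ref{contract}), $E|\chi f_\pm-E[\chi f_\pm]|$ is negligible. Since $b$ is a median, $\chi f_\pm$ vanishes with probability at least $1/2$. So $E[\chi f_\pm]\le2E|\chi f_\pm-E[\chi f_\pm]|$ is negligible as well. The lemma follows from
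\begin{equation*}
1\wedge\|D-b\|_\infty\le\chi\,(\osc D+f_++f_-)+\one_{\{\chi<1\}}.\qedhere
\end{equation*}
\end{proof}

\subsection{Final Convergence for Theorem \ref{main}}
\noindent
We return to the untruncated $\eta$. It agrees with the truncated one with probability tending to one, so Lemmas \ref{apriori} and \ref{stability} remain valid. Put
$$H_N^\delta=-\Delta+\rho*V+C_\delta,\qquad S_N^\delta=\iota\,e^{-H_N^\delta}\iota^*.$$

\noindent$\bullet$\ First, fix $\delta$. Each Fourier coefficient of $V_N$ has second absolute moment $\beta^2$. So $V_N$ is bounded in mean square in $H^{-7/4}(\T)$, and hence tight in $H^{-2}(\T)$. By the central limit theorem, $V_N\to\beta\xi$ in law there. On $\Lambda$, the function $\rho*V$ equals $\varrho_\delta*V_N$ up to a deterministic factor that tends to one. Also, convolution with $\varrho_\delta$ is continuous from $H^{-2}(\T)$ to $C^1(\T)$. Lemma \ref{smooth} and the extended continuous mapping theorem give
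\begin{equation}\label{fixeddelta}
(V_N,S_N^\delta)\to(\beta\xi,e^{-\cH_\delta})\quad\text{in law}.
\end{equation}
By Theorem \ref{labbe}, the right side converges in probability to $(\beta\xi,e^{-\cH})$ as $\delta\to0$.

\noindent$\bullet$\ Now let $\epsilon>0$, and choose $M$ with $P(|\lambda_1(\cH)|\ge M)<\epsilon$. Since $\lambda_1(H_N^\delta)=-\log\|S_N^\delta\|$, we have
$$\limsup_{\delta\to0}\limsup_{N\to\infty}P\big(|\lambda_1(H_N^\delta)|>M\big)<\epsilon.$$
Let $\sigma_0$ be given by Lemma \ref{compare} for this $M$ and $\epsilon$. Use Lemma \ref{apriori}, Lemma \ref{stability} with $K=3$, and Markov's inequality to fix $\mu\ge\mu_0\vee\sigma_0^{-1}$ such that
$$\limsup_{\delta\to0}\limsup_{N\to\infty}P\big(Z^\rho>3\kappa\ \text{ or }\ \|W-W^\rho-b\|_\infty>\mu^{-2}\big)<\epsilon.$$
Lemma \ref{compare}, with $v=V$, $v'=\rho*V$ and $c'=C_\delta$, then gives
\begin{equation}\label{close}
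\limsup_{\delta\to0}\limsup_{N\to\infty}P\big(\|S_N(C_\delta+\mu b)-S_N^\delta\|>\epsilon\big)<2\epsilon.
\end{equation}

\noindent$\bullet$\ Finally, let $\mathrm{dist}_N(c)$ be the Prokhorov distance between the laws of $(V_N,S_N(c))$ and $(\beta\xi,e^{-\cH})$. The number $C_\delta+\mu b$ is deterministic. So (\ref{fixeddelta}) and (\ref{close}) show that $\limsup_N\inf_c\mathrm{dist}_N(c)\le2\epsilon$, for every $\epsilon>0$. Choosing $c_N$ with $\mathrm{dist}_N(c_N)\le\inf_c\mathrm{dist}_N(c)+1/N$ completes the proof of Theorem \ref{main}.\hfill$\Box$

\section{Proof of Theorem \ref{converse}}
\noindent
Fix a large constant $A$. There are $t_k\to\infty$ along which $T(t_k)P(\eta_0<-t_k)$ is bounded away from zero. Let $N=N_k$ be the largest integer with $AL_N\le t_k$. Then $T(t_k)\ll_AN^d$, so $N^dP(\eta_0<-AL_N)$ is bounded away from zero. Hence, along this sequence, the event
$$\Omega_N=\{\eta_x<-AL_N\text{ for some }x\in\Lambda\}$$
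has probability bounded away from zero. On $\Omega_N$, let $z$ be the first such site in a fixed ordering of $\Lambda$. We claim that
\begin{equation}\label{deep}
P\big(\lambda_1(H_N)\le-N^{d/2+1/4}\ \big|\ \Omega_N\big)\to1.
\end{equation}

\noindent$\bullet$\ For $d=3$, the test function $\one_z$ gives $\lambda_1(H_N)\le(6-\beta A)N^2$. So (\ref{deep}) holds once $A\ge7/\beta$.

\noindent$\bullet$\ For $d=2$, let $R=N^{1/8}$ and
$$f(x)=\Big(1-\frac{\log(1+N|x-z|)}{\log R}\Big)_+.$$
Then $f(z)=1$, $\|\nabla f\|_2^2\ll1/\log N$ and $\|f\|_2^2\ll N^{-7/4}$. Given $z$, each other $\eta_x$ has either its original law or that law conditioned on $\eta_x\ge-AL_N$. Its positive part therefore has conditional mean at most $2$ for large $N$. By Markov's inequality, $\sum_{x\ne z}\eta_xf(x)^2\le N^{1/2}$ with conditional probability tending to one. In that case, for $A$ and $N$ large,
$$\langle f,H_Nf\rangle\le\|\nabla f\|_2^2-\frac{\beta A}{\log N}+\beta N^{-1/2}\le-\frac1{\log N}.$$
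Dividing by $\|f\|_2^2$ gives (\ref{deep}).

Pairing $H_N\phi_N=\lambda_1(H_N)\phi_N$ with the constant function $1$ gives
$$|\lambda_1(H_N)|\,\|\phi_N\|_1=|\langle V,\phi_N\rangle|\le\|V\|_2.$$
By the law of large numbers, $\|V\|_2\le2\beta N^{d/2}$ with probability tending to one. Together with (\ref{deep}), this proves (\ref{localized}).

Suppose now that $S_N(c_N)\to S$ in law in $\cK$, with $S\ne0$ almost surely. By Skorokhod's theorem we may assume that the convergence is almost sure. The function $\iota\phi_N$ is the unique positive normalized top eigenfunction of $S_N(c_N)$. Thus
$$\iota\phi_N=S_N(c_N)\,\iota\phi_N\,/\,\|S_N(c_N)\|.$$
Since $S$ is compact and non-zero, these unit vectors are almost surely precompact in $L^2(\T)$. Hence $\liminf_N\|\phi_N\|_1>0$ almost surely, which contradicts (\ref{localized}).\hfill$\Box$

\appendix
\section{Technical Lemmas}\label{apptech}
\noindent
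The following four lemmas are deterministic. Their proofs are in Appendix \ref{appproofs}. For $\ell_j=2^j/N\le1$, let $M_j$ be the average of $\tau_w$ over $w\in N^{-1}\{0,\dots,2^j-1\}^d$.

\begin{lemma}\label{embed}
Let $1\le q\le q'\le\infty$, $s=d(1/q-1/q')$ and $\ell_J\le1$. Then
$$\|f\|_{q'}\le\ell_J^{-s}\|f\|_q+\sum_{0\le j<J}\ell_j^{-s}\sum_{i=1}^d\|\tau_{\ell_je_i}f-f\|_q.$$
\end{lemma}

\begin{lemma}\label{kernel}
There are $\kappa\in(0,\frac1{10}]$, $c_0\in(0,1]$ and $C$, depending only on $d$, with the following property. Let $m\ge1$, $r=r(m)$, $z\in\Lambda$ and $\osc W,\osc W'\le5\kappa$. Then $P_m^W(\cdot,z)$ is $(C,r)$-localized at $z$, and $(P_m^W-P_m^{W'})(\cdot,z)$ is $(C\osc(W-W'),r)$-localized at $z$.
\end{lemma}

\begin{lemma}\label{compare}
For all $M,\epsilon>0$ there is $\sigma_0>0$, independent of $N$ and $\mu\ge1$, with the following property. Let $v,v'\in\R^\Lambda$ and $b,c'\in\R$, and put $B=-\Delta+v+c'+\mu b$ and $B'=-\Delta+v'+c'$. Suppose that
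$$\osc W[v']\le\tfrac12,\qquad\mu\,\|W[v]-W[v']-b\|_\infty\le\sigma_0,\qquad|\lambda_1(B')|\le M.$$
Then $\|e^{-B}-e^{-B'}\|\le\epsilon$.
\end{lemma}

\begin{lemma}\label{smooth}
If $v_N\in\R^\Lambda$ and $\iota v_N\to v\in C(\T)$ uniformly, then $\iota\,e^{\Delta-v_N}\iota^*\to e^{\Delta_\T-v}$ in $\cK$.
\end{lemma}

\section{Classical Theorems}\label{appclassic}
\noindent
The continuum operator is provided by Labb\'e \cite{Labbe}; see also \cite{AC,GUZ}.

\begin{theorem}\label{labbe}
There are constants $C_\delta$ and a random self-adjoint operator $\cH$ on $L^2(\T)$, bounded below and with compact resolvent, with the following property. As $\delta\to0$, the operators $\cH_\delta$ of Definition \ref{contdef} converge to $\cH$ in probability in the norm resolvent sense, and $\lambda_1(\cH_\delta)\to\lambda_1(\cH)$ in probability. In particular, $e^{-\cH_\delta}\to e^{-\cH}$ in probability in $\cK$.
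\end{theorem}

The next result is the case of a norm in \cite[Theorem 1.4]{IHV}. Let $\xi_z(t)$ be independent signs with mean $e^{-t}$, and put
$$\theta_z(t)=\frac{\xi_z(t)-e^{-t}}{\sqrt{1-e^{-2t}}},\qquad\nu(dt)=\frac2\pi\,\frac{dt}{\sqrt{e^{2t}-1}},\quad t>0.$$

\begin{theorem}\label{ihv}
Let $f$ map $\{-1,1\}^\Lambda$ into a normed space, and let $\varepsilon$ be uniform and independent of $\theta$. Let $\varepsilon^z$ be $\varepsilon$ with its $z$th sign reversed. Then
$$E\|f(\varepsilon)-Ef\|\le\frac\pi4\int E\Big\|\sum_z\theta_z(t)\big(f(\varepsilon)-f(\varepsilon^z)\big)\Big\|\,\nu(dt).$$
\end{theorem}

We also use three standard inequalities (see \cite{BLM}). For independent centered $X_z$ and $q\ge2$, the inequalities of Rosenthal and of Marcinkiewicz and Zygmund give
\begin{align}
E\Big|\sum_zX_z\Big|^q&\ll_q\Big(\sum_zEX_z^2\Big)^{q/2}+\sum_zE|X_z|^q,\nonumber\\
E^{2/q}\Big|\sum_zX_z\Big|^q&\ll_q\sum_zE^{2/q}|X_z|^q.\label{mz}
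\end{align}
The Efron--Stein inequality states that $\Var F\le\frac12\sum_zE(F^{(z)}-F)^2$.

Lastly, we need the lattice Calder\'on--Zygmund estimate.

\begin{theorem}\label{cz}
Let $B_0=I-\Delta/m$ and $1<q<\infty$. The operators $B_0^{-1}$, $m^{-1/2}\nabla_iB_0^{-1}$, $m^{-1/2}B_0^{-1}\nabla_j^*$ and $m^{-1}\nabla_iB_0^{-1}\nabla_j^*$ are bounded on $L^q(\Lambda)$, uniformly in $m>0$ and $N$.
\end{theorem}
Indeed, the symbols of these operators on $\Z^d$ satisfy Mikhlin's condition uniformly in $m/N^2$. The bounds on $\ell^q(\Z^d)$ then follow from Mikhlin's theorem and transference (see \cite{Grafakos}). The kernels are summable, so the bounds pass to periodic functions by restriction to large boxes.

\section{Supplementary Proofs}\label{appproofs}

\begin{proof}[Proof of Lemma \ref{embed}]
We have $M_0=I$ and $M_{j+1}=M_j\prod_{i=1}^d\frac12(I+\tau_{\ell_je_i})$. By Young's inequality, $M_j$ maps $L^q$ to $L^{q'}$ with norm at most $\ell_j^{-s}$. Apply this to each term of $f=M_Jf+\sum_{j<J}(M_j-M_{j+1})f$.
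\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
Subtract the means from $W$ and $W'$. Then $\|W\|_\infty\le5\kappa$ and $\|W'\|_\infty\le5\kappa$, and $\|W-W'\|_\infty\le\osc(W-W')$. For $q\in\{\frac43,2,4\}$, put
$$\|u\|_{1,q}=\|u\|_q+m^{-1/2}\|\nabla u\|_q,$$
and let $\|\cdot\|_{-1,q}$ be the norm dual to $\|\cdot\|_{1,q/(q-1)}$. By the Hahn--Banach theorem, every $f$ equals $f_0+m^{-1/2}\nabla^*f_1$ with $\|f_0\|_q+\|f_1\|_q\ll\|f\|_{-1,q}$. So Theorem \ref{cz} gives $\|B_0^{-1}f\|_{1,q}\ll\|f\|_{-1,q}$.

\smallskip\noindent{\bf Step 1: Perturbation.} Let $\psi(x)=\pm c_0|x-z|/r$, and put
$$B_W^\psi=e^\psi\big(e^{2W}+m^{-1}\nabla^*\omega^W\nabla\big)e^{-\psi},\qquad Q_W=e^\psi\,m(m-\cL_W)^{-1}e^{-\psi}=(B_W^\psi)^{-1}e^{2W}.$$
Across an edge, $\psi$ changes by at most $c_0/(Nr)\le c_0$. Since $1/r\le\sqrt m$, it follows that
$$\big|e^{\mp\psi}\nabla(e^{\pm\psi}u)-\nabla u\big|\ll c_0\big(|\nabla u|+\sqrt m\,|u|\big).$$
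We insert this in the identity
$$\langle h,B_W^\psi u\rangle=\langle h,e^{2W}u\rangle+m^{-1}\big\langle e^{-\psi}\nabla(e^\psi h),\ \omega^We^\psi\nabla(e^{-\psi}u)\big\rangle.$$
For the operator norms from $\|\cdot\|_{1,q}$ to $\|\cdot\|_{-1,q}$, H\"older's inequality gives
$$\|B_W^\psi-B_0\|\ll\kappa+c_0,\qquad\|B_W^\psi-B_{W'}^\psi\|\ll\osc(W-W').$$
Fix $\kappa$ and $c_0$ so small that the Neumann series for $(B_W^\psi)^{-1}$ converges geometrically, for all three values of $q$. Then
$$\|Q_Wf\|_{1,q}\ll\|f\|_q,\qquad\|(Q_W-Q_{W'})f\|_{1,q}\ll\osc(W-W')\|f\|_q.$$

\smallskip\noindent{\bf Step 2: Gain of integrability.} We have $r\|\nabla u\|_q\ll\|u\|_{1,q}$. This is clear if $r=m^{-1/2}$, and if $r=1/N$ it follows from $\|\nabla u\|_q\ll N\|u\|_q$. Also $\|\tau_hu-u\|_q\ll|h|\,\|\nabla u\|_q$. Since $d/4<1$, Lemma \ref{embed} with $r/2<\ell_J\le r$ gives
$$\|u\|_{q'}\ll r^{-d/4}\|u\|_{1,q}\qquad\text{when }\ \frac1q-\frac1{q'}=\frac14.$$
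Next apply Lemma \ref{embed} to $\tau_hu-u$, with $q=4$, $q'=\infty$ and $|h|/2<\ell_J\le|h|$. For $|h|\le r$, we obtain
\begin{equation}\label{morrey}
\|\tau_hu-u\|_\infty\ll|h|^{1-d/4}\|\nabla u\|_4\ll(|h|/r)^{1/4}\,r^{-d/4}\|u\|_{1,4}.
\end{equation}
Thus $Q_W$ maps $L^{4/3}\to L^2$, $L^2\to L^4$ and $L^4\to L^\infty$, each with norm $\ll r^{-d/4}$. Its adjoint is $e^{2W}(B_W^{-\psi})^{-1}$, which maps $L^4\to L^\infty$ with the same bound. So $Q_W$ also maps $L^1\to L^{4/3}$ with norm $\ll r^{-d/4}$. The same four bounds hold for $Q_W-Q_{W'}$, with the extra factor $\osc(W-W')$.

\smallskip\noindent{\bf Step 3: The kernel.} Take the positive sign in $\psi$. Since $\psi(z)=0$,
$$u:=e^\psi P_m^W(\cdot,z)=Q_W^4(N^d\one_z),\qquad\text{where }\|N^d\one_z\|_1=1.$$
Step 2 gives $\|u\|_\infty\ll r^{-d}$. Using (\ref{morrey}) for the last factor $Q_W$, it also gives $\|\tau_hu-u\|_\infty\ll(|h|/r)^{1/4}r^{-d}$ for $|h|\le r$. Moreover,
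$$|e^{-\psi(x)}-e^{-\psi(x')}|\ll\frac{|x-x'|}r\,e^{-\psi(x)}\qquad\text{for }|x-x'|\le r.$$
This proves the first assertion. The second follows in the same way from
\begin{equation*}
Q_W^4-Q_{W'}^4=\sum_{j=0}^3Q_W^j(Q_W-Q_{W'})Q_{W'}^{3-j}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
Let $a$ be the mean of $W[v']$. Put $w'=W[v']-a$, $w=W[v]-b-a$ and $\sigma=\|w-w'\|_\infty$. We may assume $\sigma\le\frac14$. With $s=\mu(a+1)-c'$, define $Q=B+s$ and $Q'=B'+s$. By (\ref{form}),
$$\langle e^wu,Qe^wu\rangle=\langle\nabla u,\omega^w\nabla u\rangle+\mu\langle(1-w)e^{2w},u^2\rangle,$$
and the same holds for $Q'$ and $w'$. Since $\|w'\|_\infty\le\frac12$, we get $\mu/2\le\lambda_1(Q')\le3\mu/2$. For an absolute constant $C$, we also get
$$e^{-C\sigma}\,e^{w'}Q'e^{w'}\le e^wQe^w\le e^{C\sigma}\,e^{w'}Q'e^{w'}.$$
The variational principle, and inversion of these inequalities, give
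$$|\lambda_1(Q)-\lambda_1(Q')|\ll\mu\sigma,\qquad\|Q^{-1}-Q'^{-1}\|\ll\sigma/\mu.$$
Further, $|s|=|\lambda_1(Q')-\lambda_1(B')|\le2\mu+M$.

Let $h=M+2$. If $\sigma_0$ is small, then $B+h\ge1$ and $B'+h\ge1$. We have the identity
$$(B+h)^{-1}-(B'+h)^{-1}=Q(B+h)^{-1}\,\big(Q^{-1}-Q'^{-1}\big)\,Q'(B'+h)^{-1}.$$
Both $Q(B+h)^{-1}$ and $Q'(B'+h)^{-1}$ have norm at most $1+|s-h|$. So the left side has norm $\ll_M\mu\sigma\le\sigma_0$.

Finally, $e^{-B}=g((B+h)^{-1})$, where $g(x)=e^{h-1/x}$ is continuous on $[0,1]$ with $g(0)=0$. By polynomial approximation, $g$ is uniformly continuous in norm on self-adjoint operators with spectrum in $[0,1]$, with a modulus that does not depend on the space. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Fix $h>2\sup_N\|v_N\|_\infty+1$, and let $R_N=\iota(h-\Delta)^{-1}\iota^*$. For each fixed frequency $k\in\Z^d$, the lattice eigenfunction and eigenvalue of $-\Delta$ converge to those of $-\Delta_\T$. The lattice eigenvalue is at least $16|k|^2$ for $k\in[-N/2,N/2]^d$. Hence $R_N\to(h-\Delta_\T)^{-1}$ in norm. The series
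$$\iota(h-\Delta+v_N)^{-1}\iota^*=\sum_{n\ge0}R_N\big(-(\iota v_N)R_N\big)^n$$
converges uniformly in $N$, so its sum tends to $(h-\Delta_\T+v)^{-1}$ in norm. Now apply the function $g(x)=e^{h-1/x}$ as in the preceding proof.
\end{proof}

\end{document}
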